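\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Att}{\mathcal{A}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Analyticity and the Low Dimensional Behavior of\\ Globally Coupled Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ott and Antonsen reduced infinite populations of sinusoidally coupled phase oscillators to finitely many ordinary differential equations when the frequency distribution is rational. We show that, on the macroscopic global attractor, an exact finite reduction exists for every distribution that is analytic and integrable in a strip. This holds at every coupling strength and for all smooth feedback through a finite dimensional external system. We bound the dimension explicitly, and the reduced equations hold asymptotically for every initial density. Conversely, for any other distribution with a finite moment of positive order, some smooth feedback makes the attractor infinite dimensional.
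\end{abstract}
\maketitle

{\bf The collective motion of a large population of oscillators often looks as if it had only a few degrees of freedom. The standard explanation evaluates the order parameter as a finite sum of residues, and so it applies to rational frequency distributions. In this paper we determine which property of the distribution is responsible. Subject to a weak condition on the tails, the macroscopic attractor is finite dimensional for every feedback if and only if the distribution is analytic in a strip. In that case finitely many of the usual reduced equations suffice, with the sum of residues replaced by a nonlinear function.}

\section{I. Introduction}

We study the $N\to\infty$ limit of the system
\begin{equation}\label{model}
d\theta_i/dt=\omega_i+2\,\im(he^{-i\theta_i}),\qquad h=H(q,r),\qquad dq/dt=V(q,r).
\end{equation}
Here $r=N^{-1}\sum_je^{i\theta_j}$ is the order parameter, the natural frequencies $\omega_i$ have probability density $g(\omega)$, and $q\in\RR^d$ is the state of an external system. The Kuramoto model \cite{Kuramoto} has $d=0$ and $H=Kr/2$. Its periodically driven version \cite{Sakaguchi,Antonsen} has $H=(Kr+\Lambda)/2$ in the frame of the drive. Pedestrians on a footbridge \cite{Eckhardt} provide an example with $d>0$.

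Ott and Antonsen \cite{OA} found an infinite dimensional invariant manifold for such systems. They showed that, if $g$ is rational with $m$ pairs of poles, the order parameter on this manifold is governed by $m$ complex differential equations. Their count gives no finite answer for a distribution with infinitely many poles, with branch points, or with no singularities at all. Yet, as they noted, the driven model behaves in much the same way for Gaussian and Lorentzian $g$ \cite{Antonsen}.

This raises the question of which $g$ give finite dimensional behavior. We answer it for the global attractor of (\ref{model}). Related work is discussed in Sec.~VI.

\section{II. Nature of the Results}

For $N\to\infty$ the population has a density $f(\omega,\theta,t)\ge0$ with $\int_0^{2\pi}f\,d\theta=g(\omega)$, which obeys
\begin{equation}\label{kinetic}
\partial_tf+\partial_\theta\{[\omega+2\,\im(he^{-i\theta})]f\}=0,\qquad r=\iint fe^{i\theta}\,d\theta\,d\omega ,
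\end{equation}
with $h$ and $q$ as in (\ref{model}).

Let $\DD$ be the closed unit disk and let $X\subset\RR^d$ be compact and convex. By a {\it feedback} we mean a pair $(H,V)$, of class $C^1$ in the real sense near $X\times\DD$, such that $q(t)$ stays in $X$ whenever it starts there and $r(t)\in\DD$ is continuous. We let $\kappa>0$ be a common bound on $X\times\DD$ for $|H|$ and for the operator norms of the derivatives $H'$ and $V'$.

Let $\Sch$ be the set of analytic functions $z$ on $\im\omega>0$ with $|z|\le1$. We give it the topology of locally uniform convergence, in which it is compact. The Ott--Antonsen states are those with $\int fe^{in\theta}d\theta=gz^n$ for all $n\ge1$, where $z\in\Sch$ is evaluated through its boundary values. (On the real axis $z$ is the conjugate of the function $\alpha$ of Ref.~\cite{OA}.) For these states Eq.~(\ref{kinetic}) becomes
\begin{equation}\label{riccati}
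\partial_tz=i\omega z+h-\bar hz^2,
\end{equation}
\begin{equation}\label{order}
r=\int g(\omega)z(\omega,t)\,d\omega .
\end{equation}
The {\it macroscopic global attractor} $\Att\subset\Sch\times X$ is the union of all trajectories $(z,q)$ defined for $-\infty<t<\infty$. We check in Sec.~IIIb that, for any density $g$, it is compact and every solution of (\ref{kinetic}) approaches it weakly.

We call $g$ {\it strip analytic} if, for some $\Delta>0$, it extends analytically to a neighborhood of $|\im\omega|\le\Delta$ and
\begin{equation}\label{strip}
\int|g(\omega+iy)|\,d\omega\le A<\infty\qquad(|y|\le\Delta).
\end{equation}
Necessarily $A\ge1$. Rational, Gaussian, logistic and Student densities are strip analytic, and so is the convolution of any of them with an arbitrary probability distribution.

We prove the following.
\begin{enumerate}
\item[(i)] If (\ref{strip}) holds, then for every feedback the upper box-counting dimension of $\Att$, in the norm (\ref{norm}) below, is at most
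\begin{equation}\label{bound}
D=\frac{2A\kappa}{\Delta}\left(1+\frac{2\kappa}{\Delta}\right)+d\left(1+\frac{\sqrt A\,\kappa}{\Delta}\right).
\end{equation}
For the Kuramoto model, $D=A(K/\Delta)(1+K/\Delta)$.

\item[(ii)] Assume (\ref{strip}) and fix an integer $m>D$. For almost every choice of $\omega_1,\ldots,\omega_m$ in $\im\omega>\Delta$, the variables $z_k=z(\omega_k)$ and $q$ embed $\Att$ in $\CC^m\times\RR^d$. There is a continuous $\Phi:\DD^m\to\DD$ such that every trajectory in $\Att$ satisfies the closed system
\begin{equation}\label{reduced}
\begin{gathered}
dz_k/dt=i\omega_kz_k+H(q,r)-\overline{H(q,r)}\,z_k^2,\qquad dq/dt=V(q,r),\\
r=\Phi(z_1,\ldots,z_m).
\end{gathered}
\end{equation}
Moreover, take any solution of (\ref{kinetic}), and let $z_k(t)\in\DD$ solve (\ref{riccati}) at $\omega=\omega_k$ with the field $h(t)$ of that solution. Then $r(t)-\Phi(z_1(t),\ldots,z_m(t))\to0$ as $t\to\infty$.

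\item[(iii)] Suppose that $g$ is not strip analytic and that $\int|\omega|^\nu g\,d\omega<\infty$ for some $\nu>0$. Then there is a single $C^\infty$ feedback, with $d=4$, for which $\Att$ contains topological balls of every dimension.

\item[(iv)] For the Kuramoto model with any $K>0$ and any integer $n\ge1$, there is a $g$ satisfying (\ref{strip}) with $A=2/\sqrt3$ and $\Delta=K/(10n)$ for which $\Att$ contains a ball of dimension $K/(5\Delta)$. There is also a bounded $g$, analytic at every real point, for which $\Att$ contains balls of every dimension.
\end{enumerate}

Points (i)--(iii) give a characterization. {\it Among densities with a finite moment of positive order, $\Att$ embeds in a finite dimensional space for every feedback if and only if $g$ is strip analytic.} Point (iv) shows that the strip matters even without an external system.

Equations (\ref{reduced}) have the form found in Ref.~\cite{OA}, where the $\omega_k$ are the poles of $g$ and $\Phi$ is linear. In our case $\Phi$ depends on the feedback and is only shown to be continuous. A trajectory in $\Att$ is determined by the values of $z_1,\ldots,z_m,q$ at one instant, but we do not claim that (\ref{reduced}) has no other solutions.

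\section{III. Derivation for Strip Analytic Distributions}

Here we prove points (i) and (ii). Parts a and b apply to every density $g$. The letter $C$ denotes constants that may change from line to line.

{\it a. The Riccati equation}

Let $h$ be continuous with $|h|\le\kappa$, and let $y=\im\omega\ge0$. Equation (\ref{riccati}) gives
\begin{equation}\label{modulus}
\partial_t(1-|z|^2)=2y|z|^2-2\,\re(\bar hz)(1-|z|^2).
\end{equation}
Thus $\DD$ is forward invariant. For $y>0$, $|z|$ is bounded by the solution of $\dot\rho=-y\rho+\kappa(1-\rho^2)$, $\rho(0)=1$, which decreases to the positive root of $y\rho=\kappa(1-\rho^2)$. A solution that has been in $\DD$ at all earlier times therefore satisfies
\begin{equation}\label{inside}
\frac{|z|^2}{1-|z|^2}\le\frac{\kappa}{y}.
\end{equation}

Two solutions with the same field obey $\partial_t(z-\tilde z)=[i\omega-\bar h(z+\tilde z)](z-\tilde z)$. By (\ref{modulus}), the logarithmic derivative of $|z-\tilde z|^2/[(1-|z|^2)(1-|\tilde z|^2)]$ is then at most $-2y$. For $y>0$ both solutions lie in $|z|\le\rho(1)<1$ at $t=1$, so
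\begin{equation}\label{forget}
|z-\tilde z|(t)\le Ce^{-yt},
\end{equation}
where $C$ depends only on $y$ and $\kappa$.

For two different fields and any $y\ge0$, Gronwall's inequality gives
\begin{equation}\label{gronwall}
|z-\tilde z|(t)\le e^{2\kappa t}\Big[|z-\tilde z|(0)+2\int_0^t|h-\tilde h|\,ds\Big].
\end{equation}
For real $\omega$ the same estimate holds with time reversed.

{\it b. The attractor and arbitrary initial conditions}

Given $h$, we can compute $z$, then $r$, then $q$, and finally a new field $H(q,r)$. By (\ref{gronwall}) this map is a contraction on a time interval depending only on $\kappa$. It therefore defines a semiflow $S_t$ on $\Sch\times X$. The same argument solves (\ref{kinetic}), because $e^{i\theta}$ obeys (\ref{riccati}) along characteristics. The reversed form of (\ref{gronwall}) and Gronwall's inequality show that $S_t$ is one-to-one.

We use the following fact. If uniformly bounded analytic functions $\phi_n$ tend to zero pointwise in $\im\omega>0$, then
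\begin{equation}\label{weak}
\int\psi\,\phi_n\,d\omega\to0\qquad\text{for every }\psi\in L^1(\RR).
\end{equation}
Indeed, this holds when $\psi$ is a Poisson kernel, and Poisson kernels span a dense subspace of $L^1$. In particular, (\ref{order}) is continuous on $\Sch$.

Next we show that trajectories depend continuously on the initial state and on small errors in (\ref{order}). Suppose $(z^{(n)},q^{(n)})$ evolves with $r^{(n)}=\int gz^{(n)}d\omega+e_n\in\DD$, where $e_n\to0$ uniformly on $[0,T]$. Suppose also that the initial states converge to that of an exact trajectory $(z,q)$ with field $h$. Let $\tilde z^{(n)}$ start from $z^{(n)}(0)$ and evolve in the field $h$. By (\ref{gronwall}), the quantity $E_n=|r^{(n)}-r|+|q^{(n)}-q|$ satisfies
\[
E_n(t)\le|e_n(t)|+|q^{(n)}(0)-q(0)|+\Big|\int g(\tilde z^{(n)}-z)\,d\omega\Big|+C\int_0^tE_n\,ds .
\]
The first three terms tend to zero boundedly, the third by (\ref{gronwall}) and (\ref{weak}). Hence $E_n\to0$ boundedly, and the states at time $T$ converge.

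Taking $e_n=0$ shows that $S_t$ is continuous. It follows that $\Att=\bigcap_{t\ge0}S_t(\Sch\times X)$ is nonempty and compact, and that each $S_t$ is a homeomorphism of $\Att$ onto itself.

Now take any solution of (\ref{kinetic}). Let $M_t(\omega,\xi)$ be the solution of (\ref{riccati}), in the field of that solution, with initial value $\xi\in\DD$. Put $z=M_t(\omega,0)$. For bounded measurable $\psi(\omega)$ and $n\ge1$,
\begin{multline}\label{attract}
\iint\psi fe^{in\theta}d\theta\,d\omega-\int\psi gz^nd\omega\\
=\int d\theta\int\psi(\omega)f(\omega,\theta,0)\big[M_t(\omega,e^{i\theta})^n-M_t(\omega,0)^n\big]d\omega .
\end{multline}
For fixed $\theta$ the bracket is analytic in $\omega$, is bounded by 2, and tends to zero for $\im\omega>0$ by (\ref{forget}). By (\ref{weak}) and dominated convergence in $\theta$, (\ref{attract}) tends to zero as $t\to\infty$.

In particular $r-\int gz\,d\omega\to0$. If $(z,q)(t_n)$ converges along $t_n\to\infty$, pass to a subsequence along which $(z,q)(t_n-T)$ also converges. The continuity just proved puts the first limit in $S_T(\Sch\times X)$. Since $T$ is arbitrary, $(z,q)(t)$ approaches $\Att$.

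{\it c. Linearization on the attractor}

From now on assume (\ref{strip}), and put $G(\omega)=g(\omega+i\Delta)$. For $z\in\Sch$, Cauchy's theorem gives
\begin{equation}\label{shift}
r=\int G(\omega)\,z(\omega+i\Delta)\,d\omega .
\end{equation}
The vertical sides of the contour vanish along a sequence because $g$ is integrable over the strip. The lower side can be brought down to the real axis because $g(\cdot+iy)\to g$ in $L^1$, by Cauchy's estimate for $g'$.

We regard $\Att$ as a subset of the real Hilbert space $L^2(p\,d\omega;\CC)\oplus\RR^d$, with
\begin{equation}\label{norm}
\|(z,q)\|^2=\int p(\omega)|z(\omega+i\Delta)|^2d\omega+|q|^2,\qquad p=|G|+\frac{\varepsilon}{\pi(1+\omega^2)} .
\end{equation}
All $\varepsilon>0$ give equivalent norms, and hence the same dimension. Let $\phi$ be a difference of two elements of $\Sch$. The Poisson formula above the line $\im\omega=\Delta$, followed by Cauchy's estimates, gives
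\begin{equation}\label{eval}
|\phi^{(j)}(\omega)|\le C_j\|\phi\|\qquad\text{locally uniformly in }\im\omega>\Delta .
\end{equation}
By (\ref{eval}), Vitali's theorem and dominated convergence, the norm induces the topology we already have on $\Sch$. In the rest of this part and in part d, $\omega$ is real and $z$ stands for $z(\omega+i\Delta,t)$.

Along the trajectory through $u\in\Att$ the linearized equations are
\begin{equation}\label{linear}
\begin{gathered}
\partial_t\zeta=(i\omega-\Delta-2\bar hz)\zeta+\eta-\bar\eta z^2,\\
\eta=H'\cdot\Big(\chi,\int G\zeta\,d\omega\Big),\qquad \dot\chi=V'\cdot\Big(\chi,\int G\zeta\,d\omega\Big).
\end{gathered}
\end{equation}
The term $i\omega\zeta$ generates a unitary group and the other terms are bounded, so (\ref{linear}) has a bounded solution operator $L_t(u)$. We claim that, for fixed $t$,
\begin{equation}\label{diff}
\|S_t\tilde u-S_tu-L_t(u)(\tilde u-u)\|=o(\|\tilde u-u\|)\qquad\text{uniformly for }u,\tilde u\in\Att .
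\end{equation}

The difference $\delta u=(\delta z,\delta q)$ of two trajectories satisfies $\|\delta u(s)\|\le e^{Cs}\|\delta u(0)\|$. It solves (\ref{linear}) up to two kinds of remainder. The Taylor remainders of $H$ and $V$ are uniformly $o(\|\delta u\|)$. The other remainder is
\[
-\overline{\delta h}\,(z+\tilde z)\,\delta z-\bar h\,(\delta z)^2,
\]
whose norm is at most $C(\|\delta u\|+\sup_\omega|\delta z|)\|\delta u\|$. By (\ref{forget}) and (\ref{gronwall}), for every $T>0$,
\[
\sup_\omega|\delta z(\omega,0)|\le Ce^{-\Delta T}+2e^{2\kappa T}\int_{-T}^0|\delta h|\,ds .
\]
The past of a point of $\Att$ depends continuously on that point. Hence $z$, measured in the supremum norm on the line, is a continuous function on $\Att$, and is uniformly continuous by compactness. Both remainders are thus uniformly $o(\|\delta u\|)$, and Duhamel's formula gives (\ref{diff}).

{\it d. Contraction of volumes}

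The coefficient $-2\bar hz$ in (\ref{linear}) can produce growth in infinitely many directions at once. This growth disappears when $\zeta$ is measured in the hyperbolic metric of the disk. Set $v=e^{-i\omega t}\zeta/(1-|z|^2)$. By (\ref{inside}), $|\zeta|\le|v|\le B|\zeta|$ with $B=1+\kappa/\Delta$. By (\ref{modulus}),
\begin{equation}\label{hyperbolic}
\partial_tv=-\Big[\Delta\frac{1+|z|^2}{1-|z|^2}+2i\,\im(\bar hz)\Big]v+e^{-i\omega t}\,\frac{\eta-\bar\eta z^2}{1-|z|^2}.
\end{equation}
Since $p\ge|G|$, we have $|\int G\zeta\,d\omega|\le\sqrt A\,\|v\|$. Hence $|\eta|$ and $|\dot\chi|$ are at most $\kappa\sqrt A\,\|(v,\chi)\|$.

We split the generator for $(v,\chi)$ into three operators. The first consists of the multiplication term in (\ref{hyperbolic}) together with $-\Delta\chi$. Its quadratic form is at most $-\Delta\|(v,\chi)\|^2$. The second is the last term of (\ref{hyperbolic}). It has real rank at most two, and by (\ref{inside}) its norm is at most $\kappa\sqrt{A(A+\varepsilon)}\,(1+2\kappa/\Delta)$. The third is $\dot\chi+\Delta\chi$, which has rank at most $d$ and norm at most $\Delta+\kappa\sqrt A$.

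On any subspace, the trace of an operator is at most its rank times its norm. On any $n$-dimensional subspace the generator therefore has trace at most $\Delta(D_\varepsilon-n)$. Here $D_\varepsilon$ is (\ref{bound}) with $A$ replaced by $\sqrt{A(A+\varepsilon)}$ in the first term. By Liouville's formula, $L_t(u)$ multiplies $n$-dimensional volumes by at most
\begin{equation}\label{volume}
B^n\exp[\Delta(D_\varepsilon-n)t].
\end{equation}

We turn this into a dimension bound by the covering argument of Refs.~\cite{DO,CFT,CI}. Fix $0<\Delta'<\Delta$ and an integer $n_0>\Delta D_\varepsilon/(\Delta-\Delta')$, and put $\sigma=e^{-\Delta't}$. For large $t$, (\ref{volume}) with $n=n_0$ is less than $\sigma^{n_0}$. The spectral subspace on which $(L_t^\dagger L_t)^{1/2}$ exceeds $\sigma$ therefore has dimension $j<n_0$.

It follows that $L_t(u)$ maps the unit ball to within $\sigma$ of a $j$-dimensional ellipsoid with semiaxes $s_1,\ldots,s_j>\sigma$. This ellipsoid can be covered by
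\[
C\prod_{i=1}^j(s_i/\sigma)\le C'e^{\Delta D_\varepsilon t}
\]
balls of radius $\sigma$, where $C'$ is independent of $t$ and $u$.

Let $\mathcal N(\rho)$ be the least number of balls of radius $\rho$, centered in $\Att$, that cover $\Att$. By (\ref{diff}) and $S_t\Att=\Att$, for all small $\rho$,
\[
\mathcal N(6\sigma\rho)\le C'e^{\Delta D_\varepsilon t}\mathcal N(\rho).
\]
Iterating, we find that the dimension is at most $(\Delta D_\varepsilon t+\ln C')/(\Delta't-\ln6)$. Letting $t\to\infty$, then $\Delta'\to\Delta$, and then $\varepsilon\to0$ proves (i).

{\it e. Closing the equations}

Let $Y$ be the set of nonzero differences $z-\tilde z$ with $(z,q),(\tilde z,\tilde q)\in\Att$. It lies in a Lipschitz image of $\Att\times\Att$, so its Hausdorff dimension is at most $2D$. Call $(\omega_1,\ldots,\omega_m)$, with $\im\omega_k>\Delta$, {\it bad} if some $\phi\in Y$ vanishes at all $m$ points. Since $\phi$ is analytic and nonzero, there are then integers $j_k\ge0$ with
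\begin{equation}\label{zeros}
\phi^{(j_k)}(\omega_k)=0\ne\phi^{(j_k+1)}(\omega_k),\qquad k=1,\ldots,m .
\end{equation}

Fix the $j_k$, and consider all $(\phi,\omega_1,\ldots,\omega_m)$ with $\phi\in Y$ that satisfy (\ref{zeros}). The zeros in (\ref{zeros}) are simple. Hence any two elements of this set that are close enough to a given one satisfy, for some $c>0$,
\[
c|\omega_k-\tilde\omega_k|\le|\phi^{(j_k)}(\tilde\omega_k)|=|(\phi-\tilde\phi)^{(j_k)}(\tilde\omega_k)|\le C\|\phi-\tilde\phi\|,
\]
where we used (\ref{eval}). The set is thus locally the graph of a Lipschitz map on a subset of $Y$. By separability, countably many such graphs cover it, and there are countably many choices of the $j_k$. The bad points of $\CC^m$ therefore have Hausdorff dimension at most $2D<2m$, and so have measure zero.

For any other choice, $(z,q)\mapsto(z_1,\ldots,z_m,q)$ is continuous and one-to-one on the compact set $\Att$, and is thus an embedding. For the same reason $z$, and hence $r$, is a continuous function of $(z_1,\ldots,z_m)$ alone. Extending this function by Tietze's theorem and retracting its values onto $\DD$ gives $\Phi$.

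The continuous function $\int gz\,d\omega-\Phi(z(\omega_1),\ldots,z(\omega_m))$ vanishes on $\Att$. The last assertion of (ii) now follows from part b, with (\ref{forget}) removing the dependence on $z_k(0)$.

\section{IV. Derivation of the Converse}

We now prove (iii). The idea is that a population whose distribution is not strip analytic forgets small signals more slowly than any exponential. An external amplifier has exponential gain, so it can use the population to store as many numbers as we wish.

{\it a. Response to a small field}

Let $h$ be continuous on $(-\infty,t_0]$, with $I(t)=\int_{-\infty}^t|h|\,ds\le1/8$. For $\im\omega\ge0$ the equation
\[
z(\omega,t)=\int_{-\infty}^te^{i\omega(t-s)}(h-\bar hz^2)\,ds
\]
is a contraction on $|z|\le1$. Its solution belongs to $\Sch$, solves (\ref{riccati}), and satisfies $|z|\le2I$. For two such fields, $|z-\tilde z|\le4\int_{-\infty}^t|h-\tilde h|\,ds$. Writing $\hat g(s)=\int ge^{i\omega s}d\omega$, we obtain
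\begin{equation}\label{response}
r(t)=\int_{-\infty}^t\hat g(t-s)h(s)\,ds+F[h](t),
\end{equation}
where $F[0]=0$ and
\begin{equation}\label{cubic}
|F[h]-F[\tilde h]|(t)\le C\,[I(t)+\tilde I(t)]^2\int_{-\infty}^t|h-\tilde h|\,ds .
\end{equation}

If $h$ is also the field that the feedback produces from this $r$, then the state at time $t_0$ lies in $\Att$. Different self-consistent fields give different states, because $S_t$ is one-to-one. It is therefore enough to construct large families of self-consistent fields.

{\it b. A slowly decaying sequence}

Let $\mathcal T$ be the Fr\'echet space of smooth complex functions supported in $[-2,2]$. For $a,b\in\mathcal T$ and integers $j\ge0$, define
\[
c_j(a,b)=\iint a(t)b(s)\,\hat g(j+t+s)\,dt\,ds .
\]
By the Riemann--Lebesgue lemma, $c_j\to0$. We claim that, under the hypotheses of (iii), some pair $(a,b)$ satisfies
\begin{equation}\label{slow}
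\limsup_{j\to\infty}|c_j|^{1/j}=1 .
\end{equation}

Suppose not. Then the closed sets $\{(a,b):|c_j|\le le^{-j/l}\text{ for all }j\}$, $l=1,2,\ldots$, cover $\mathcal T\times\mathcal T$. By Baire's theorem one of them has an interior point. Bilinearity then gives $k$ and $\gamma>0$ such that, for all $a,b$,
\begin{equation}\label{baire}
|c_j(a,b)|\le Ce^{-\gamma j}\|a\|_{C^k}\|b\|_{C^k}.
\end{equation}
Choose real even $a,b\in\mathcal T$ with $\sum_ja(s-j)=1$ and $\int b\,ds=1$. Their convolution $\psi$ is supported in $[-4,4]$ and satisfies $\sum_j\psi(s-j)=1$. For $j\in\mathbb Z$ define the entire functions
\[
g_j(\omega)=\frac1{2\pi}\int\hat g(s)\psi(s-j)e^{-i\omega s}ds .
\]

For real $\omega$, apply (\ref{baire}) to $a(s)e^{-i\omega s}$ and $b(s)e^{-i\omega s}$, and use $g_{-j}=\bar g_j$. This gives $|g_j(\omega)|\le Ce^{-\gamma|j|}(1+|\omega|)^{2k}$. Also, $|g_j|$ is bounded by the convolution of $g$ with a fixed rapidly decreasing function, so its moment of order $\nu$ is bounded uniformly in $j$. Splitting the integral at $|\omega|=L\ge1$, we find
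\[
\|g_j\|_{L^1}\le C\big(L^{2k+1}e^{-\gamma|j|}+L^{-\nu}\big).
\]
The choice $L=\exp[\gamma|j|/(2k+1+\nu)]$ makes this at most $Ce^{-\gamma'|j|}$, with $\gamma'>0$.

Finally, take $\tilde\psi\in C_c^\infty$ equal to 1 on $[-4,4]$. Then $g_j(\cdot+iy)$ is the convolution of $g_j$ with the inverse transform of $\tilde\psi(s-j)e^{ys}$. For $|y|\le1$ that kernel has $L^1$ and $L^\infty$ norms at most $Ce^{|jy|}$. In a sufficiently narrow strip, $\sum_jg_j$ therefore converges uniformly, and also in $L^1$ on horizontal lines with a uniform bound. On the real axis its Fourier transform is $\hat g$. Thus $g$ is strip analytic, contrary to assumption.

We now fix $a,b$ satisfying (\ref{slow}).

{\it c. Hankel matrices}

We use the following theorem of Hadamard \cite{Hadamard}. Let $\sum c_j\xi^j$ have positive radius of convergence. Let $\varrho_M$ be the radius of the largest disk about the origin to which it extends meromorphically with at most $M$ poles, counted with multiplicity. Put $l_0=1$ and
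\[
l_M=\limsup_{P\to\infty}|\det\mathsf C_{P,M}|^{1/P},\qquad \mathsf C_{P,M}=(c_{P+i+j})_{0\le i,j<M}.
\]
Then $\varrho_M=l_M/l_{M+1}$ whenever $l_M>0$.

For our sequence $\varrho_0=1$, so the sum has a singularity on the unit circle. That singularity is not a pole, because $c_j\to0$ makes the sum $o((1-|\xi|)^{-1})$. Hence $\varrho_M=1$ and $l_M=1$ for every $M$. The entries of $\mathsf C_{P,M}$ are bounded, so its smallest singular value is at least a constant times the modulus of its determinant. Consequently, for every $M$ and $\epsilon>0$, there are arbitrarily large $P$ with
\begin{equation}\label{hankel}
|\mathsf C_{P,M}\,\beta|\ge e^{-\epsilon P}|\beta|\qquad\text{for all }\beta\in\CC^M .
\end{equation}

{\it d. A periodic feedback that stores $n$ numbers}

Fix $n\ge2$, and put $M=2n-1$, $\lambda=e^{-n}$ and $\epsilon=\lambda/[n(2n+4)]$. For a large $P$ satisfying (\ref{hankel}), put
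\begin{equation}\label{param}
\ell=\frac{P}{n-1/2},\qquad\delta=e^{-\epsilon P},\qquad\Gamma=e^{\lambda\ell}\ge\delta^{-(2n+4)} .
\end{equation}
The feedback will read the population near the times $k\ell$ and write to it near the times $(k+\frac12)\ell$. The reading and writing profiles are
\[
R_k(t)=\sum_{i=0}^{M-1}\alpha_{k,i}\,a(t-i),\qquad W_k(s)=\sum_{i=0}^{M-1}\beta_{k,i}\,b(-s-i).
\]
The vectors $\alpha_k,\beta_k\in\CC^M$ have norm at most one and depend only on $k$ modulo $n$. Both profiles are supported in $[-2n,2n]$, and we take $P$ so large that $\ell>16n$.

By (\ref{response}), the linear influence of write $k-j$ on read $k$ is
\[
\gamma_{k,j}=\iint R_k(t)W_{k-j}(s)\,\hat g\big((j-\tfrac12)\ell+t-s\big)\,dt\,ds,\qquad j\ge1 .
\]
It is bilinear in $(\alpha_k,\beta_{k-j})$ and bounded by a constant $C_n$ independent of $P$. For $j=n$ it equals $\alpha_k^T\mathsf C\beta_k$, where $\mathsf C=\mathsf C_{P,M}$. We can choose the vectors so that
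\begin{equation}\label{null}
\gamma_{k,1}=\cdots=\gamma_{k,n-1}=0,\qquad\gamma_{k,n}=\delta .
\end{equation}

To see this, note that the vanishing conditions amount to one bilinear equation for each pair $(\alpha_k,\beta_{k'})$ with $k\not\equiv k'$. Proceed through $k=0,\ldots,n-1$. The equations involving vectors already chosen restrict $\alpha_k$ and $\beta_k$ to subspaces $E_1$ and $E_2$, each of dimension at least $M-(n-1)=n$. Since $\mathsf C$ is invertible and $2n>M$, there is a unit vector $\beta_k\in E_2$ with $\overline{\mathsf C\beta_k}\in E_1$. Take $\alpha_k=\delta\,\overline{\mathsf C\beta_k}/|\mathsf C\beta_k|^2$. Then $\alpha_k^T\mathsf C\beta_k=\delta$, and $|\alpha_k|\le1$ by (\ref{hankel}).

Fix a smooth function $U$ of period one, with $0\le U\le1$, $U=0$ on $[-\frac18,\frac18]$ and $U=1$ on $[\frac38,\frac58]$. The feedback has one complex variable $w$:
\begin{equation}\label{amplifier}
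\begin{gathered}
dw/dt=\lambda U'(t/\ell)\,w+\delta\sum_kR_k(t-k\ell)\,r,\\
h=\delta\sum_kW_k\big(t-(k+\tfrac12)\ell\big)\,w .
\end{gathered}
\end{equation}
Its coefficients have period $n\ell$. During write $k$ the variable $w$ has a constant value $w_k$, and the sequence $(w_k)$ determines $h$. The quantity $we^{-\lambda\ell U(t/\ell)}$ changes only during reads, so
\begin{equation}\label{step}
w_k-w_{k-1}=\Gamma\delta\int R_k(t-k\ell)\,r(t)\,dt .
\end{equation}
Conversely, a sequence satisfying (\ref{step}) gives a solution of (\ref{amplifier}).

We look for solutions on $t\le t_0=3\ell/4$. Insert (\ref{response}) and (\ref{null}) into (\ref{step}) and solve for $w_{k-n}$. For $k\le0$ this gives
\begin{equation}\label{backward}
w_{k-n}=\frac{w_k-w_{k-1}}{\Gamma\delta^3}-\frac1\delta\sum_{j>n}\gamma_{k,j}w_{k-j}-\frac1{\delta^2}\int R_k(t-k\ell)F[h](t)\,dt .
\end{equation}
We prescribe $w_{1-n},\ldots,w_0$ and treat (\ref{backward}) as a fixed point equation for the earlier entries, in the norm $\sup_{k\le0}\delta^{2k}|w_k|$.

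By (\ref{param}), the first term has Lipschitz constant at most $2\delta^{-2n-3}/\Gamma\le2\delta$. The second has Lipschitz constant at most
\[
C_n\delta^{-1}\sum_{j>n}\delta^{2(j-n)}=C_n\delta/(1-\delta^2).
\]
For large $P$ their sum is below $1/4$. Once $P$ is fixed, (\ref{cubic}) shows that the third term has Lipschitz constant $O(\rho^2)$ on the ball of radius $\rho$. For small $\rho$, and prescribed entries in that ball, we thus have a contraction.

Its fixed point depends continuously on the prescribed entries. So do $w(t_0)$ and, in $L^1$, the field $h$. Different entries give different fields, since $W_k\ne0$. By decreasing $\rho$ we also ensure that $|w(t)|\le1/2$ for $t\le t_0$. We have obtained a family of self-consistent solutions parametrized by a closed ball in $\CC^n$.

{\it e. One autonomous feedback for all $n$}

We generate the periodic coefficients with a clock variable $x\in\CC$. Let $q=(x,w)\in X=\DD\times\DD$ and
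\begin{equation}\label{autonomous}
\dot x=i\Omega(x)x,\qquad\dot w=\vartheta(|w|)\,[\Sigma(x)w+\mathsf R(x)r],\qquad H=\mathsf W(x)w .
\end{equation}
Here $\Omega$ is real, and $\vartheta$ is a smooth function equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Thus $X$ is invariant and $|x|$ is conserved. On the circle $|x|=1/n$ we set $\Omega=2\pi/(n\ell)$. There we let $\Sigma,\mathsf R,\mathsf W$ be the three coefficients of (\ref{amplifier}), evaluated at $t=n\ell\arg x/(2\pi)$.

It remains to extend these functions smoothly. The $k$th angular derivative of $\Sigma$ is $O(n^ke^{-n})$. Those of $\mathsf R$ and $\mathsf W$ are at most $C_{k,n}\,\delta\ell^k$, which tends to zero as $P\to\infty$. For each $n$ we take $P$ so large that these derivatives for $0\le k\le n$, and $\Omega$ itself, are at most $e^{-n}$.

Now multiply the functions for each $n$ by radial cutoffs that equal 1 at $|x|=1/n$, have disjoint supports, and have $k$th derivatives $O(n^{2k})$. Sum over $n\ge2$. Each derivative of the $n$th term is bounded by a power of $n$ times $e^{-n}$, so the sums are $C^\infty$ on $\CC$.

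Thus (\ref{autonomous}) is a smooth feedback with $d=4$ that admits the solutions of part d for every $n$. By part a, their states at time $t_0$ form a continuous one-to-one image in $\Att$ of a closed ball in $\CC^n$. This proves (iii).

\section{V. Examples and Generalizations}

{\it a. Lower bounds for the Kuramoto model}

To prove (iv), let $H=Kr/2$ and define
\[
Q(\lambda)=1-\frac K2\int_0^\infty\hat g(s)e^{-\lambda s}ds,\qquad\re\lambda>0 .
\]
We first show that, if $Q$ has $n$ distinct zeros $\lambda_j$, then $\Att$ contains a ball of dimension $2n$.

Choose $0<\mu<\min_j\re\lambda_j$ such that $Q\ne0$ on the line $\re\lambda=\mu$. By Wiener's theorem \cite{GLS}, the operator $h\mapsto h-\frac K2\int_0^\infty\hat g(s)h(\cdot-s)\,ds$ then has an inverse $h\mapsto h+J*h$ on functions bounded by a multiple of $e^{\mu t}$, where $\int_\RR|J(s)|e^{-\mu s}ds<\infty$. Extend $F[h]$ by zero to $t>0$, and consider
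\[
h(t)=\sum_{j=1}^na_je^{\lambda_jt}+\frac K2\big(F[h]+J*F[h]\big)(t),\qquad t\le0 .
\]
For small $(a_j)\in\CC^n$, (\ref{cubic}) makes this a contraction on a small ball in the norm $\sup_{t\le0}e^{-\mu t}|h|$. By (\ref{response}) its solution satisfies $h=Kr/2$. The solution depends continuously on $(a_j)$ and determines $(a_j)$, so Sec.~IVa gives the required ball.

Now let $g$ be a finite or countable mixture of Lorentzians with weights $m_k$, centers $2Kk$ and half-widths $\Delta_k=Km_k/5$. Then
\[
Q(\lambda)=1-\frac K2\sum_k\frac{m_k}{\xi_k},\qquad\xi_k=\lambda+\Delta_k-2iKk .
\]
The disks $|\xi_k-Km_k/2|\le Km_k/4$ are disjoint and lie in $\re\lambda>0$. On the boundary of the $k$th disk we have $|1-Km_k/(2\xi_k)|\ge1/3$. The other terms of $Q$ add up to at most $(K/2)/(7K/4)=2/7$ in modulus. By Rouch\'e's theorem each disk contains a zero of $Q$.

First take $n$ equal weights and $\Delta=\Delta_k/2=K/(10n)$. By the Cauchy--Schwarz inequality, a Lorentzian of half-width $\Delta_k$ has $L^1$ norm at most $\Delta_k(\Delta_k^2-y^2)^{-1/2}$ on the line $\im\omega=y$. So (\ref{strip}) holds with $A=2/\sqrt3$, and the ball has dimension $2n=K/(5\Delta)$.

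Next take $m_k=2^{-k}$ for $k\ge1$. The peaks are equally spaced and each component has height $5/(\pi K)$. Thus $g$ is bounded on $\RR$ and meromorphic in $\CC$ with no real poles, while $Q$ has infinitely many zeros. This proves (iv).

{\it b. External driving}

For the driven model we can take $\kappa=(K+\Lambda)/2$. Passing to the frame of the drive translates $g$ and leaves (\ref{strip}) unchanged. A Gaussian of standard deviation $\Delta$, for example, has $A=\sqrt e$. At every drive frequency its attractor is therefore described by $m$ equations of the form (\ref{reduced}) as soon as
\[
m>\sqrt e\,\frac{K+\Lambda}{\Delta}\Big(1+\frac{K+\Lambda}{\Delta}\Big).
\]

{\it c. Communities of oscillators}

Consider $s$ communities with fields $H_\sigma(q,r_1,\ldots,r_s)$ and densities that all satisfy (\ref{strip}). Let $\kappa$ bound every $|H_\sigma|$, every $\|H_\sigma'\|$, and $\|V'\|$. Section III applies on the direct sum of the $s$ function spaces and $\RR^d$. In Sec.~IIId each community contributes one operator of rank at most two, with the same bound on its norm. Hence (i) holds with the first term of (\ref{bound}) multiplied by $s$. Applying Sec.~IIIe to each community gives (ii), with $m$ equations per community.

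{\it d. Damped mechanical systems}

An exponentially stable linear system driven by $r\in\DD$ has an invariant ellipsoid, namely a large sublevel set of a quadratic Lyapunov function. Taking this ellipsoid as $X$, we see that (i) and (ii) apply to a population coupled sinusoidally to finitely many damped modes, as in models of footbridge oscillation.

\section{VI. Discussion and Conclusion}

The closest earlier result is that of Ott and Antonsen \cite{OA}, whose manifold and Riccati equation we use throughout. The rational case was developed further by Skardal \cite{Skardal}. Exact reductions are also known for identical oscillators \cite{WS} and, off the manifold, for Lorentzian disorder \cite{CP}. For identical noisy oscillators the global attractor was determined in Ref.~\cite{GPP}.

For distributions that are not rational, Chiba \cite{Chiba} and Dietert \cite{Dietert} obtained finite dimensional center manifolds near incoherence and near the onset of synchronization. Reduced models for Gaussian and more general distributions have been proposed in Refs.~\cite{Campa,Gast,Tokunaga}. Points (i) and (ii) are exact and require no smallness of the coupling, the disorder or the order parameter. We know of no earlier bound on the dimension of the global attractor for general analytic $g$, and of no earlier converse.

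Several of our tools are borrowed. Attraction to the manifold was shown, under regularity assumptions, in Refs.~\cite{OA2,OHA,DF}, and the idea of exploiting contraction at complex frequencies appears in Ref.~\cite{OA2}. Our version in Sec.~IIIb follows the use of hyperbolic contraction for Weyl functions in spectral theory \cite{BP,Remling}. The passage from volumes to dimension is the method of Refs.~\cite{DO,CFT,CI}. The parametrization of an attractor of analytic functions by point values follows Friz, Kukavica and Robinson \cite{FR,KR}. The new steps are the splitting (\ref{hyperbolic}) of the linearized dynamics into a uniform contraction and a term of finite rank, and the construction of Sec.~IV.

Some questions remain. For the Kuramoto model, the largest dimension allowed by given $A\ge2/\sqrt3$ and large $K/\Delta$ grows at least linearly and at most quadratically in $K/\Delta$. Which power is correct? For which $g$ can $\Phi$ be chosen Lipschitz? The balls in (iii) and (iv) consist of solutions that emerge from incoherence. Can recurrent motion of unbounded dimension be obtained for every distribution covered by (iii)? We have also not treated time-delayed coupling.

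\end{document}
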